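\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A normal form for trim partitions of Stone spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Apps's existence and uniqueness theorems for Stone space partitions indexed by a countable poset or PO system $P$. List $P$ so that each element occurs infinitely often. The increasing subsequences of the list form a subspace of $2^{\mathbb N}$, and sorting them by their greatest term gives a trim partition. Every trim partition of a second countable Stone space indexed by a PO system arises in this way, once we specify where the subsequences may start. Existence and uniqueness then reduce to counting starting points, and complete partitions are obtained by replacing the greatest term with the supremum.
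\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a \emph{PO system}, that is, a set with a transitive anti-symmetric relation $<$ in which $p<p$ is allowed. Partitions $\{X_p\mid p\in P\}$ of a space $X$ whose derived sets satisfy
\[
X_p'=\bigcup_{q<p}X_q
\]
occur in Ziegler's work on topological model theory~\cite{FZ} and in Pierce's classification of Stone spaces of finite type~\cite{Pierce}. Hanf~\cite{Hanf} used infinite PO systems to describe primitive Boolean algebras; see also~\cite[\S3]{PierceMonk}. Apps~\cite{Apps} brought these strands together in his theory of \emph{trim} and \emph{semi-trim} partitions, where $X$ is a dense subset of a locally compact Stone space. His main results say when such partitions exist and when they are unique.

We prove these results in full generality from a single explicit model. Section~\ref{sec:basic} contains the definitions and two lemmas on cutting open sets into trim pieces. In Section~\ref{sec:paths} we define the model and show that it is a normal form, and in Section~\ref{sec:completion} we complete its partition. In Sections~\ref{sec:existence} and~\ref{sec:uniqueness} we deduce the following.

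\medskip\noindent\textbf{Existence (Theorem~\ref{thm:existence}; \cite[Theorem~5.8]{Apps}).}
Every countable poset or PO system $P$ indexes a trim partition of a second countable Stone space. It indexes a complete trim partition iff it has the ascending chain condition. It indexes a complete semi-trim partition iff it is $\omega$-complete and, for a PO system, $P^d$ is separated.

\medskip\noindent\textbf{Uniqueness (Theorem~\ref{thm:unique}; \cite[Theorem~6.1]{Apps}).}
If $[P,L,f]$ is a countable extended PO system and $L$ has a finite foundation, then up to $P$-homeomorphism there is exactly one second countable Stone space equipped with a bounded trim $[P,L,f]$-partition.

\medskip
We also prove the more detailed construction theorem \cite[Theorem~5.5]{Apps}, and we exhibit Apps's partition of the Cantor set indexed by $[0,1]$.

\subsection{Background: earlier proofs and related constructions}

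The existence proof in~\cite{Apps} builds a direct limit of finite Boolean rings, verifies Hanf's five axioms for a structure function, converts that function into a partition, and applies a theory of regular extensions. The uniqueness proof uses Vaught's isomorphism theorem for compact open sets, followed by another back-and-forth argument for the rest of the space. The sequel~\cite{Apps2} quotes these results, and we know of no other proof at this level of generality.

Here the space and its partition are given by a formula. For uniqueness, we remove a point from each trim piece, cut the remainder into small trim pieces, and repeat. The map that records which pieces contain a given point is then the required homeomorphism. One lemma (Lemma~\ref{lem:open}) handles both a punctured trim set and the non-compact part of the space. No structure functions, direct limits or back-and-forth arguments occur, and we assume only standard general topology.

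Several ingredients have precedents. The model is an open subset of a space of complete subgraphs, as studied by Bell~\cite{Bell} and Heindorf~\cite{Heindorf}, and can also be viewed as a space of finite and infinite paths in a directed graph~\cite{Webster}. Unravelling an ordered set into a tree and labelling branches by their eventual value is familiar from topological modal logic~\cite{ABB}. Decomposing a punctured neighbourhood is the usual method of proving the Mazurkiewicz--Sierpi\'nski theorem~\cite{MS}. From~\cite{Apps} we take the substance of the statement of Lemma~\ref{lem:compact}, the idea of the proof of Theorem~\ref{thm:necessary}(i), the choice of $G$ in Theorem~\ref{thm:construction}, and the opening step of Theorem~\ref{thm:unique}. All of these are proved below.

\subsection{Notation; poset definitions}

A \emph{Stone space} is a Hausdorff space with a base of compact open sets. An \emph{$\omega$-Stone space} is a second countable one, and is therefore metrisable. A subset is \emph{bounded} if its closure is compact. We use $\dotplus$ and $\bigsqcup$ for disjoint unions.

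In a PO system, $p\leqslant q$ means that $p<q$ or $p=q$, and $P^d=\{p\mid p\nless p\}$. All order terminology refers to the partial order $\leqslant$. In particular, a \emph{strictly increasing} sequence is an infinite increasing sequence of distinct elements. We say that $P$ has the \emph{ACC} if it contains no such sequence, that $P$ is \emph{$\omega$-complete} if every such sequence has a supremum, and that $P^d$ is \emph{separated} if no such sequence has its supremum in $P^d$. We ignore the trivial case $P=\emptyset$.

For $Q\subseteq P$, let $Q_\downarrow$ be the lower set generated by $Q$, and let $Q_{\min}$ be the set of minimal elements of $Q$. A \emph{finite ceiling} of $Q$ is a finite cofinal subset of $Q$. A \emph{finite foundation} of $Q$ is a finite coinitial subset of $Q_\downarrow$. Its minimal members are exactly the elements of $Q_\downarrow\cap P_{\min}$, so one exists iff $Q_\downarrow\cap P_{\min}$ is finite and coinitial in $Q_\downarrow$. Finally, $P_\Delta$ is the set of those $p$ for which $\{p\}$ has a finite foundation.

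\section{$P$-partitions: definitions and basic properties}\label{sec:basic}

\subsection{Definitions}

The terminology is that of~\cite{Apps}, apart from the word ``centre''.

\begin{defn}
Let $\{X_p\mid p\in P\}$ be disjoint non-empty subsets of a Stone space $W$. Put $X_Q=\bigcup_{p\in Q}X_p$ and $X=X_P$. The family is a \emph{$P$-partition} of $W$ if, for all $p$,
\[
\overline{X_p}\cap X=\bigcup_{q\leqslant p}X_q\quad(P\text{ a poset}),\qquad
X_p'\cap X=\bigcup_{q<p}X_q\quad(P\text{ a PO system}).
\]
The second condition implies the first. The partition is \emph{complete} if $X=W$. A \emph{$P$-homeomorphism} between spaces with $P$-partitions is a homeomorphism that matches the parts with the same index.

For $A\subseteq W$ put $T(A)=\{p\mid A\cap X_p\neq\emptyset\}$. A compact open set $A$ is \emph{$p$-trim}, or \emph{trim of type} $t(A)=p$, if $T(A)=\{q\mid q\geqslant p\}$ and, when $P$ is a PO system and $p\in P^d$, $|A\cap X_p|=1$. Any point of $A\cap X_p$ is then a \emph{centre} of $A$. A point is \emph{clean} if it is a centre of some trim set. A $P$-partition is \emph{semi-trim} if:
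\begin{description}
\item[ST1] the trim sets form a base for $W$;
\item[ST2] a point with a neighbourhood base of $p$-trim sets lies in $X_p$;
\item[ST3] whenever a $p$-trim set exists, the clean points of $X_p$ are dense in $X_p$.
\end{description}
It is \emph{trim} if ST1 and ST2 hold and every point of $X$ is clean.
\end{defn}

\subsection{Basic properties}

\begin{prop}
Every $P$-partition of a Stone space has the following properties.
\begin{description}
\item[B1] $T(U)$ is an upper set for open $U$. Hence a compact open subset of a $p$-trim set is $p$-trim if it meets $X_p$.
\item[B2] Let $A_1\supseteq A_2\supseteq\cdots$ be a base of compact open neighbourhoods of $w$. If $w$ has a neighbourhood base of $p$-trim sets, then $A_n$ is $p$-trim for all large $n$.
\item[B3] If the partition is trim, then $w\in X_p$ iff $w$ has a neighbourhood base of $p$-trim sets.
\item[B4] If $P$ is a PO system and $A$ is $p$-trim with centre $c$, then $T(A-\{c\})=\{q\mid q>p\}$.
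\end{description}
\end{prop}

\begin{proof}
B1 holds because $X_p\subseteq\overline{X_q}$ for $p\leqslant q$. In B2, for large $n$ the set $A_n$ lies between two $p$-trim sets, so B1 applies. B3 follows from cleanness, B1 and ST2. In B4, the inclusion $\subseteq$ comes from the definition of a trim set, and $\supseteq$ holds because $c\in X_q'$ for $q>p$.
\end{proof}

For the next two Lemmas, let $P$ be a countable PO system and $W$ an $\omega$-Stone space with a trim $P$-partition and a compatible metric.

\begin{lem}[Compact open sets]\label{lem:compact}
Every compact open $C\subseteq W$ is a finite disjoint union of trim sets $A_1,\dots,A_n$ with $t(A_i)\nless t(A_j)$ for $i\neq j$.
\end{lem}

\begin{proof}
By ST1 and compactness, $C$ is a union of trim sets $A_1,\dots,A_n$. Take $n$ least, and choose a centre $c_i$ of each $A_i$. For $i\neq j$ we have $t(A_i)\nless t(A_j)$ and $c_i\neq c_j$, as otherwise $A_i\cup A_j$ would be $t(A_i)$-trim. So $c_j\notin A_i$, by B4. Now replace each $A_j$ by $A_j-\bigcup_{i<j}A_i$. This set contains $c_j$, so it is trim of the same type by B1.
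\end{proof}

\begin{lem}[Open sets]\label{lem:open}
Let $U\subseteq W$ be open and let $\varepsilon>0$. Suppose that for each $q\in T(U)$, no compact subset of $U$ contains $U\cap X_q$. Then $U$ is a disjoint union of trim sets of diameter less than $\varepsilon$, among which each type in $T(U)$ occurs exactly $\aleph_0$ times, and no other type occurs.
\end{lem}

\begin{proof}
Cover $U$ by a sequence of compact open subsets of diameter less than $\varepsilon$, and subtract from each its predecessors. For $q\in T(U)$, infinitely many of the resulting pieces meet $X_q$. So we can assign distinct pieces to the countably many pairs $(q,k)\in T(U)\times\mathbb N$, with the piece for $(q,k)$ meeting $X_q$. Cut a $q$-trim set out of that piece, using B3. Then apply Lemma~\ref{lem:compact} to what is left of every piece, assigned or not.
\end{proof}

\section{Trim partitions and path spaces}\label{sec:paths}

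Given a countable PO system $P$, fix a map $\lambda\colon\mathbb N\to P$ that takes every value infinitely often.

\begin{defn}
A \emph{path} is a non-empty set $x\subseteq\mathbb N$, finite or infinite, such that $\lambda(i)<\lambda(j)$ whenever $i,j\in x$ and $i<j$. For $I\subseteq\mathbb N$ and $p\in P$, put
\[
\Omega(I)=\{x\mid x\text{ is a path and }\min x\in I\},\qquad
Z_p=\{x\in\Omega(I)\mid \max\lambda(x)=p\}.
\]
If $\lambda(x)$ has no greatest element, then $x$ lies in no $Z_p$. We give $\Omega(I)$ the topology induced from $2^{\mathbb N}$. We call $I$ a \emph{root set} if $\lambda(I)$ is coinitial in $P$, and we call $m_I(p)=|I\cap\lambda^{-1}(p)|$ the \emph{multiplicity} of $p$. Every function $P\to\mathbb N\cup\{\aleph_0\}$ is $m_I$ for some $I\subseteq\mathbb N$.
\end{defn}

\begin{prop}[Path spaces]\label{prop:model}
Let $I$ be a root set. Then:

(i) $\Omega(I)$ is an $\omega$-Stone space and $\{Z_p\}$ is a trim $P$-partition of it;

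(ii) for $Q\subseteq P$, $Z_Q$ is bounded iff $\sum_{p\in Q_\downarrow}m_I(p)$ is finite;

(iii) $|Z_p|=m_I(p)$ for $p\in P_{\min}\cap P^d$.
\end{prop}

\begin{proof}
(i) For $x\in\Omega(I)$ and $n\geqslant\min x$, let $N_n(x)$ be the set of paths that agree with $x$ on $[0,n]$. These sets form a base of open neighbourhoods of $x$. They are closed in $2^{\mathbb N}$, since any violation of the path condition involves just two coordinates. Hence $\Omega(I)$ is an $\omega$-Stone space.

Put $s=x\cap[0,n]$ and $p_n(x)=\lambda(\max s)$, so that $s\in N_n(x)\cap Z_{p_n(x)}$. Then
\begin{equation}\label{eq:key}
(N_n(x)-\{s\})\cap Z_q\ \text{ is infinite if }p_n(x)<q,\text{ and empty otherwise.}
\end{equation}
Indeed, if $p_n(x)<q$ then this set contains $s\cup\{j\}$ for all $j>n$ with $\lambda(j)=q$. Conversely, any of its members contains some $j>n$, and then $p_n(x)<\lambda(j)\leqslant q$.

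By (\ref{eq:key}), $N_n(x)$ is $p_n(x)$-trim, which gives ST1. In particular $\Omega(\{i\})=N_i(\{i\})$ is $\lambda(i)$-trim for $i\in I$, so every $Z_q$ is non-empty. As $n$ grows, $p_n(x)$ runs upwards through $\lambda(x)$, so (\ref{eq:key}) also gives
\begin{equation}\label{eq:derived}
x\in Z_q'\iff\lambda(i)<q\text{ for all }i\in x.
\end{equation}
For $x\in Z_p$ the right side says that $p<q$, so we have a $P$-partition. Finally, $x\in Z_p$ iff $N_n(x)$ is $p$-trim for all large $n$. Hence all points of $Z_p$ are clean, and ST2 follows from B2.

(ii) A set is bounded iff it meets only finitely many of the disjoint compact open sets $\Omega(\{i\})$, $i\in I$; and $Z_Q$ meets $\Omega(\{i\})$ iff $\lambda(i)\in Q_\downarrow$.

(iii) No $q$ satisfies $q<p$, so $Z_p=\{\{i\}\mid i\in I,\ \lambda(i)=p\}$.
\end{proof}

By Lemma~\ref{lem:compact}, any $\omega$-Stone space with a trim $P$-partition is a countable disjoint union of trim sets. The next Theorem therefore applies to every such space, for a suitable $I$.

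\begin{thm}[Normal form]\label{thm:normal}
Let $\{X_p\}$ be a trim $P$-partition of an $\omega$-Stone space $W$, and suppose that $W=\bigsqcup_{i\in I}A_i$, where $I\subseteq\mathbb N$ and $A_i$ is $\lambda(i)$-trim. Then $W$ is $P$-homeomorphic to $\Omega(I)$.
\end{thm}

\begin{proof}
Note that $I$ is a root set, as $T(W)=P$. Fix a compatible metric on $W$.

\textbf{Step 1.} We define a $\lambda(\max s)$-trim set $A_s$ for each finite $s\in\Omega(I)$, starting with $A_{\{i\}}=A_i$. Given $A_s$, of type $p$ say, choose a centre $c_s$. By B4, $T(A_s-\{c_s\})=\{q\mid q>p\}$. Each such $X_q$ accumulates at $c_s$, so Lemma~\ref{lem:open} applies to $A_s-\{c_s\}$, and yields $\aleph_0$ pieces of each type $q>p$. There are also $\aleph_0$ integers $j>\max s$ with $\lambda(j)=q$. We can therefore index the pieces so that
\begin{equation}\label{eq:tree}
A_s=\{c_s\}\dotplus\bigsqcup_{j>\max s,\ \lambda(j)>p}A_{s\cup\{j\}},
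\end{equation}
where $A_{s\cup\{j\}}$ is $\lambda(j)$-trim and has diameter less than $1/|s|$.

\textbf{Step 2.} Let $w\in W$. By (\ref{eq:tree}), the paths $s$ with $w\in A_s$ are the non-empty finite initial segments of a single path $\alpha(w)\in\Omega(I)$. We compute the fibres of $\alpha$.

A finite path $s$ has the unique preimage $c_s$, and both $s$ and $c_s$ lie in the part with index $\lambda(\max s)$. For an infinite path $x$, the sets $A_s$ along $x$ are nested non-empty compact open sets whose diameters tend to $0$. So they meet in a single point $w$, which is the unique preimage of $x$, and they form a neighbourhood base of $w$. By B2 and B3, $w\in X_p$ iff their types are eventually $p$, that is, iff $x\in Z_p$. Thus $\alpha$ is a bijection and $\alpha(X_p)=Z_p$ for all $p$.

\textbf{Step 3.} For each $j$, the set $\{w\mid j\in\alpha(w)\}$ is the finite union $\bigcup_{\max s=j}A_s$, which is clopen. So $\alpha$ is continuous. It therefore maps each compact open set $A_i$ homeomorphically onto the open set $\Omega(\{i\})$, and is a homeomorphism.
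\end{proof}

\section{Completion of the path space partition}\label{sec:completion}

To cover the remaining paths, we replace maxima by suprema. The existence theorem needs only the case $Q=P$ of the next Proposition, where (b) is vacuous.

\begin{prop}\label{prop:complete}
Let $I$ be a root set for the countable PO system $P$. Let $Q\supseteq P$ be a PO system inducing the given relation on $P$, such that:

(a) every strictly increasing sequence in $P$ has a supremum in $Q$, and this supremum is not in $Q^d$;

(b) each $q\in Q-P$ lies above some element of $P$, and every such element begins a strictly increasing sequence in $P$ with supremum $q$.

Then the sets $Y_q=\{x\in\Omega(I)\mid\sup_Q\lambda(x)=q\}$ form a complete semi-trim $Q$-partition of $\Omega(I)$. Moreover $Z_p\subseteq Y_p\subseteq\overline{Z_p}$ for $p\in P$, and $Y_p=Z_p$ for $p\in P^d$.
\end{prop}

\begin{proof}
Clearly $Z_p\subseteq Y_p$. By (a), the $Y_q$ cover $\Omega(I)$, and $Y_p=Z_p$ for $p\in P^d$. If $p\in P$ and $x\in Y_p$, then $p_n(x)\leqslant p$, so every $N_n(x)$ meets $Z_p$. Hence $Y_p\subseteq\overline{Z_p}$.

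Statement (\ref{eq:key}) holds for $Y_q$ in place of $Z_q$. The only new case is $p_n(x)<q\notin P$, and there (b) lets us extend $s$ beyond $n$, in infinitely many ways, to a path whose labels have supremum $q$. As before, it follows that $N_n(x)$ is $p_n(x)$-trim for $\{Y_q\}$, that ST1 holds, that each $Y_q$ is non-empty, and that (\ref{eq:derived}) holds for $Y_q$.

For $x\in Y_r$, the right side of (\ref{eq:derived}) is equivalent to $r<q$. This is clear if $r\in\lambda(x)$. Otherwise $r<r$ by (a), and both conditions are equivalent to $r\leqslant q$. So we have a $Q$-partition.

If $x$ has a neighbourhood base of $q$-trim sets, then $p_n(x)=q$ for large $n$ by B2, so $q\in P$ and $x\in Z_q\subseteq Y_q$. This proves ST2. Applied to a centre, it also shows that $q$-trim sets exist only for $q\in P$. For such $q$ the points of $Z_q$ are clean and dense in $Y_q$, which proves ST3.
\end{proof}

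\begin{rem}
One cannot always take $Q$ to be the chain completion $\overline P$, although this is asserted in \cite[Corollary~4.16]{Apps}. Let $P$ be the poset consisting of two strictly increasing sequences $(a_n)$ and $(b_n)$ and a point $a$, with the further relations generated by $a_n\leqslant b_n$ and $a_n\leqslant a$. Then $a=\sup a_n$. The chain completion preserves this supremum and contains $b=\sup b_n$, so $a\leqslant b$ and $a\neq b$. But $a$ is maximal in $P$, so in any trim $P$-partition every $a$-trim set lies in $X_a$, by ST1 and ST2. Thus $X_a$ is open, and cannot lie in the closure of a disjoint set $Y_b$. No $\overline P$-partition therefore extends $\{X_p\}$. The results below are unaffected by this example.
\end{rem}

\section{Existence conditions}\label{sec:existence}

\subsection{Necessary conditions for completeness}

\begin{thm}[{cf.\ \cite[Theorem~5.1]{Apps}}]\label{thm:necessary}
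Let $\{X_p\}$ be a $P$-partition of a Stone space $W$, where $P$ is a poset or PO system.

(i) If the partition is trim, then it is complete iff $P$ has the ACC.

(ii) If the partition is complete and $P$ is countable, then $P$ is $\omega$-complete and, for a PO system, $P^d$ is separated.
\end{thm}

\begin{proof}
(i) Under the ACC, any $w\in W$ has a trim neighbourhood of maximal type $p$. All smaller trim neighbourhoods of $w$ then have type $p$, so $w\in X_p$.

Conversely, let $(q_n)$ be strictly increasing. By B3 there are $q_n$-trim sets $A_n$ with $A_1\supseteq A_2\supseteq\cdots$. Choose centres $c_n$ and a cluster point $w$ of $(c_n)$, which lies in every $A_n$. If $w\in X_p$, then $p\geqslant q_n$ for all $n$. But a $p$-trim neighbourhood of $w$ contains some $c_n$, giving $p\leqslant q_n$, a contradiction. So $w\notin X$.

(ii) Let $(q_n)$ be strictly increasing, and let $F$ be the closure of $\bigcup_nX_{q_n}$. The countably many closed sets $\overline{X_p}$ with $p\in T(F)$ cover the locally compact space $F$. By Baire's theorem, there are $p\in T(F)$ and an open set $U$ with $\emptyset\neq U\cap F\subseteq\overline{X_p}$. By B1, $U$ meets $X_{q_n}$ for all large $n$, so $p$ is an upper bound of $(q_n)$. Any upper bound $r$ satisfies $F\subseteq\overline{X_r}$, and so $p\leqslant r$. Thus $p=\sup q_n$. For a PO system, the closed set $X_p'$ contains every $X_{q_n}$ and hence $F$, so $p<p$.
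\end{proof}

\subsection{Construction of $P$-partitions}

\begin{defn}
An \emph{extended PO system} $[P,L,f]$ consists of a PO system $P$, a lower subset $L$ of $P$ contained in $P_\Delta$, and a function $f$ from $L^d_{\min}=L_{\min}\cap P^d$ to the positive integers. A \emph{$[P,L,f]$-partition} is a $P$-partition in which $X_p$ is bounded exactly when $p\in L$, and $|X_p|=f(p)$ for $p\in L^d_{\min}$. It is \emph{bounded} if $X_L$ is bounded.
\end{defn}

\begin{thm}[{\cite[Theorem~5.5]{Apps}}]\label{thm:construction}
Given a countable extended PO system $[P,L,f]$ and an upper subset $L^u$ of $L$, some $\omega$-Stone space $W$ has a trim $[P,L,f]$-partition $\{X_p\}$ such that:

(i) $X_Q$ is bounded whenever $Q\subseteq L-L^u$ has a finite foundation;

(ii) $X_Q$ is unbounded whenever $Q$ is an upper subset of $L^u$ with no finite ceiling;

(iii) $W$ is compact iff $L=P$, $P$ has a finite foundation and $L^u$ has a finite ceiling.

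This partition is complete iff $P$ has the ACC. If $P$ is $\omega$-complete and $P^d$ is separated, it extends to a complete semi-trim $[P,L,f]$-partition with properties (i) and (ii).
\end{thm}

\begin{proof}
List $L^u$ as $u_1,u_2,\dots$ (the list may be finite or empty), and let
\[
G=\{u_n\mid u_n\nleqslant u_k\text{ for all }k<n\}.
\]
Then $G$ is cofinal in $L^u$, since the first $u_n$ above a given element belongs to $G$. At most $k$ elements of $G$ lie below $u_k$, and none lies below an element of $L-L^u$. In particular, $G$ is finite iff $L^u$ has a finite ceiling. Choose $I$ with
\begin{equation}\label{eq:mult}
m_I(p)=\begin{cases}
\aleph_0&\text{if }p\notin L,\\
f(p)&\text{if }p\in L^d_{\min},\\
1&\text{if }p\in(L_{\min}\cup G)-L^d_{\min},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
As $L\subseteq P_\Delta$, each element of $L$ lies above at least one, and only finitely many, elements of $L_{\min}$. So $I$ is a root set. Take $W=\Omega(I)$ and $X_p=Z_p$. By Proposition~\ref{prop:model}, this partition is trim, $|X_p|=f(p)$ for $p\in L^d_{\min}$, and
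\[
X_Q\text{ is bounded}\iff Q\subseteq L\text{ and }Q_\downarrow\cap(L_{\min}\cup G)\text{ is finite.}
\]
This criterion shows that $X_p$ is bounded iff $p\in L$, and it gives (i). It gives (ii) because $Q\cap G$ is then cofinal in $Q$, and so infinite. Taking $Q=P$ gives (iii), as $X_P$ is dense.

The last two assertions follow from Theorem~\ref{thm:necessary}(i) and Proposition~\ref{prop:complete}. The extension changes neither the closure of any $X_Q$ nor the parts indexed by $P^d$.
\end{proof}

\subsection{Existence results}

\begin{thm}[{\cite[Theorem~5.8]{Apps}}]\label{thm:existence}
For a countable poset or PO system $P$, the following hold in the class of $\omega$-Stone spaces.

(i) A trim $P$-partition exists.

(ii) A complete trim $P$-partition exists iff $P$ has the ACC.

(iii) A complete semi-trim $P$-partition exists iff $P$ is $\omega$-complete and, for a PO system, $P^d$ is separated.

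(iv) A complete $P$-partition exists iff the condition in (iii) holds.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{thm:necessary}. For existence, regard a poset as a PO system with $P^d=\emptyset$. A partition for this system is also one for the poset, with the same trim sets. Now apply Theorem~\ref{thm:construction} with $L=\emptyset$.
\end{proof}

Part (iv) is stated in~\cite{Apps} for posets only.

\section{Uniqueness conditions}\label{sec:uniqueness}

\begin{thm}[{\cite[Theorem~6.1]{Apps}}]\label{thm:unique}
Suppose that $[P,L,f]$ is a countable extended PO system and that $L$ has a finite foundation. Then up to $P$-homeomorphism there is exactly one $\omega$-Stone space equipped with a bounded trim $[P,L,f]$-partition. It is $\Omega(I)$, where $I$ satisfies \textup{(\ref{eq:mult})} with $G=\emptyset$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:construction} with $L^u=\emptyset$ shows that $\Omega(I)$ is such a space. Let $W$, with partition $\{X_p\}$, be another. By Theorem~\ref{thm:normal}, it suffices to write $W$ as a disjoint union of trim sets in which each type $p$ occurs $m_I(p)$ times.

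Take a compact open $C\supseteq X_L$, and write $C=A_1\dotplus\dots\dotplus A_n$ as in Lemma~\ref{lem:compact}. Remove from $C$ the pieces that miss $X_L$. As $L$ is a lower set, the remaining types lie in $L$. They form a coinitial antichain of $L$, so they are exactly the elements of $L_{\min}$. A type $p\in L_{\min}-P^d$ occurs only once, because $p<p$. A type $p\in L^d_{\min}$ occurs $f(p)$ times, because $X_p$ meets only the pieces of type $p$, each in one point.

The open set $U=W-C$ misses $X_L$, and $U\cap X_q$ is unbounded for every $q\notin L$. So Lemma~\ref{lem:open} divides $U$ into $\aleph_0$ trim sets of each type $q\notin L$. These are the required multiplicities.
\end{proof}

Finally, the model makes one of the principal examples of~\cite{Apps} explicit.

\begin{cor}
The Cantor set has a complete semi-trim partition $\{Y_r\mid r\in[0,1]\}$ in which $\overline{Y_r}=\bigcup_{s\leqslant r}Y_s$ for every $r$, and $Y_0$ is itself a Cantor set.
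\end{cor}

\begin{proof}
Let $\lambda$ list each rational in $[0,1]$ infinitely often, with $\lambda(0)=0$, and put
\begin{align*}
W&=\{x\subseteq\mathbb N\mid 0\in x\text{ and }\lambda\text{ is non-decreasing on }x\},\\
Y_r&=\{x\in W\mid\sup\lambda(x)=r\}.
\end{align*}
Proposition~\ref{prop:complete} applies with $P=\mathbb Q\cap[0,1]$, $Q=[0,1]$, $Q^d=\emptyset$ and $I=\{0\}$. The space $W=\Omega(\{0\})$ is compact, and has no isolated points by (\ref{eq:key}), so it is a Cantor set. The set $Y_0$ consists of all subsets of $\lambda^{-1}(0)$ that contain $0$, so it is a Cantor set too.
\end{proof}

\end{document}
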